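# Projective completions of Jordan pairs: manifold structures via a difference formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Bertram and K.-H. Neeb have shown that the projective completion of a *continuous quasi-inverse Jordan pair* is a smooth manifold with smooth structure maps, in any dimension and over general topological base rings. We give a short proof starting from the definitions. A *difference formula* for projective transformations shows that all maps in question are smooth once they are continuous, and dilations carry continuity from the base charts to all other charts. We also recover the symmetric spaces associated to polarities.

**Contents.**

1. Calculus over topological rings
2. The projective completion and its difference formula
3. From continuity to smoothness
4. The manifold structure
5. Polarities and symmetric spaces

**MSC:** 17C36, 46H70, 17C65

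**Key words:** Jordan pair, 3-graded Lie algebra, projective completion, quasi-inverse, symmetric space

## Introduction

Grassmannians, Lagrangian varieties and quadrics all arise by completing a *Jordan pair* $(V^+,V^-)$ to a pair of spaces $(X^+,X^-)$. In the Banach setting such manifolds are classical (cf. [Up85]). The main theorem of Bertram and Neeb ([BN05, Th. 5.3]) says that a continuity condition on the inverses of the Bergman operators suffices to make $X^\pm$ and their structure maps smooth, even over a topological ring.

Their proof takes from [BN04] the triangular decomposition in the projective group, the cocycle relations for denominators, and the description of the structure maps in all charts by *Jordan fractional quadratic maps*. It adds a quotient rule for operator-valued maps, and a lemma placing all denominators in the algebra generated by the Bergman operators.

In the present work we replace these tools by two observations. The first is modeled on inversion in an associative topological algebra, where the identity
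$$x^{-1}-z^{-1}=-x^{-1}(x-z)z^{-1}$$
turns continuity into smoothness (cf. [BGN04, 3.5]). An identity of the same kind holds for *all* projective transformations, and its proof takes a few lines (Proposition 2.7). Only a topological problem then remains. The second observation solves it: since projective transformations respect dilations, one may contract a point into a region where continuity is known, transform it there, and expand again.

The contents are as follows. Chapter 1 lists the elementary rules of calculus, which are the only results used without proof. Chapter 2 contains all the algebra, and Chapter 3 the passage from continuity to smoothness. In Chapter 4 we prove the main theorem (Theorem 4.2). Chapter 5 is a supplement, in which we deduce [BN05, Th. 6.3] on symmetric spaces.

Let us indicate what comes from earlier work. Lemmas 2.3 and 2.5 are due to Bertram and Neeb (cf. [BN04, 1.6, 1.8, 2.8]), as is the idea of proving the first by moving the Euler operator into a flag. The topology of $X^\pm$ and the reduction of a change of charts to a quasi-inverse follow [BN05]. The multiplication maps come from [Be02]. The polarization in Section 2.6 is the one used in Kahan's discretization of quadratic vector fields, whose compatibility with matrix inversion is noted in [CMMOQ14, Prop. 16]. Later related work treats the algebraic theory for longer gradings ([Ch10]) and, by methods close to [BN05], flag manifolds of continuous inverse algebras ([BeN09]). We know of no other proof of the main theorem in its full generality.

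**Notation.** $\mathbb K$ is a commutative unital topological ring with $\frac12\in\mathbb K$. Its unit group $\mathbb K^\times$ is open and dense, and inversion is continuous. Topological modules are Hausdorff. Numbered references are to the arXiv versions.

## 1. Calculus over topological rings

**1.1. Smooth maps.** Let $V,W$ be topological $\mathbb K$-modules and $U\subset V$ open. Continuous maps are called $C^0$. A continuous map $f:U\to W$ is $C^{n+1}$ if there is a $C^n$-map $f^{[1]}$ on $\{(u,h,t)\in U\times V\times\mathbb K: u+th\in U\}$ with
$$f(u+th)-f(u)=t\,f^{[1]}(u,h,t).$$
It is *smooth* if it is $C^n$ for all $n$, and $df(u)h:=f^{[1]}(u,h,0)$.

Continuous multilinear maps are smooth. Sums, tuples and compositions of $C^n$-maps are $C^n$, as are their restrictions to open sets. Differentials are linear and obey the usual product and chain rules ([BGN04, Sections 2–4]).

**1.2. Manifolds.** A *manifold* is a topological space with an atlas whose transition maps are smooth. As in [BN05, 1.8], no separation axiom is imposed. Products and open subsets carry the obvious atlases. A map between manifolds is *smooth* if it is continuous and its expression in every pair of charts is smooth on its whole domain.

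Over a field it would suffice to check this locally, but that principle is not available over rings (cf. [BGN04, Remark 1.6]). We shall use local arguments only for continuity.

## 2. The projective completion and its difference formula

**2.1. Three-graded Lie algebras.** Let $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_0\oplus\mathfrak g_{-1}$ be a graded Lie algebra with an *Euler operator* $E\in\mathfrak g_0$, so that $\operatorname{ad}E=i$ on $\mathfrak g_i$. The projections $\operatorname{pr}_i:Y\mapsto Y_i$ are polynomials in $\operatorname{ad}E$. The associated Jordan pair is $V^\pm:=\mathfrak g_{\pm1}$, with the products $-[[x,a],z]$ for $x,z\in V^\pm$, $a\in V^\mp$.

For $v\in V^\pm$ we abbreviate
$$e^v:=1+\operatorname{ad}v+\tfrac12(\operatorname{ad}v)^2 .$$
As in [BN05, 4.2], it is part of the setting that these operators are automorphisms of $\mathfrak g$ (this is automatic if $\mathfrak g$ has no 3-torsion). They generate the *projective group* $G$. For $x,z\in V^+$ we have $e^xe^z=e^{x+z}$ and $e^x(E)=E-x$.

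Replacing $E$ by $-E$ exchanges $V^+$ and $V^-$. Thus every statement below has a *dual*, which we use without separate proof.

**2.2. Flags.** The *projective completion* consists of the orbits $X^\pm:=G.o^\pm$ of the flags
$$o^+:=(\mathfrak g_{-1}\subset\mathfrak b),\qquad o^-:=(\mathfrak g_1\subset\mathfrak g_1\oplus\mathfrak g_0),\qquad\text{where }\ \mathfrak b:=\mathfrak g_0\oplus\mathfrak g_{-1}.$$
Each flag $\mathfrak f=(\mathfrak f_1\subset\mathfrak f_0)$ in $X^\pm$ satisfies $[\mathfrak f_0,\mathfrak f_i]\subset\mathfrak f_i$. Two flags are *transversal*, written $\mathfrak e\top\mathfrak f$, if $\mathfrak g=\mathfrak e_1\oplus\mathfrak f_0=\mathfrak f_1\oplus\mathfrak e_0$. Let $M\subset X^+\times X^-$ be the set of transversal pairs. For $y\in X^-$ put $V_y:=\{x\in X^+:x\top y\}$.

**Lemma 2.3.** *The map $x\mapsto e^x.o^+$ is a bijection from $V^+$ onto $V_{o^-}$. Its inverse sends $\mathfrak f$ to the unique $x\in V^+$ with $E-x\in\mathfrak f_0$.*

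**Proof.** Since $e^x$ fixes $o^-$, the flag $e^x.o^+$ is transversal to $o^-$. Its larger member contains $e^x(E)=E-x$.

Conversely, let $\mathfrak f\top o^-$. As $\mathfrak g=\mathfrak g_1\oplus\mathfrak f_0$, exactly one $x\in V^+$ satisfies $E-x\in\mathfrak f_0$. The flag $\mathfrak e:=e^{-x}.\mathfrak f$ is transversal to $o^-$, and $E\in\mathfrak e_0$. Hence $\mathfrak e_0$ and $\mathfrak e_1$ are stable under $\operatorname{ad}E$, so they are graded. The only graded complements of $\mathfrak g_1$ and $\mathfrak g_1\oplus\mathfrak g_0$ are $\mathfrak b$ and $\mathfrak g_{-1}$. Thus $\mathfrak e=o^+$. ∎

**2.4. Charts and denominators.** We identify $v\in V^\pm$ with $e^v.o^\pm\in X^\pm$. A dot, as in $g.v$, always denotes the action on flags, whereas $g(v)$ denotes the linear action on $\mathfrak g$. The *natural charts* of $X^\pm$ are
$$\varphi_g:g.V^\pm\to V^\pm,\quad g.v\mapsto v\qquad(g\in G).$$
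By Lemma 2.3, $g.V^+=V_{g.o^-}$. We put $V_{(g)}:=\{x\in V^+:g.x\in V^+\}$ and, for $x\in V^+$,
$$d_g(x):=\operatorname{pr}_1e^{-x}g^{-1}|_{V^+},\qquad c_g(x):=\operatorname{pr}_{-1}ge^x|_{V^-},\qquad n_g(x):=\operatorname{pr}_1e^{-x}g^{-1}(E).$$

**Lemma 2.5.** *We have $x\in V_{(g)}$ if and only if $d_g(x)$ and $c_g(x)$ are bijective. In this case $p:=g.x$ satisfies*
$$p=d_g(x)^{-1}n_g(x),\qquad d_g(x)^{-1}=d_{g^{-1}}(p),\qquad c_g(x)^{-1}=c_{g^{-1}}(p).$$

**Proof.** Let $k:=ge^x$, so that $g.x=(k(\mathfrak g_{-1})\subset k(\mathfrak b))$. The submodule $k(\mathfrak g_{-1})$ is complementary to $\ker\operatorname{pr}_{-1}$ exactly when $c_g(x)$ is bijective. The submodule $k(\mathfrak b)=\ker(\operatorname{pr}_1k^{-1})$ is complementary to $\mathfrak g_1$ exactly when $d_g(x)$ is bijective. The condition $E-p\in k(\mathfrak b)$ of Lemma 2.3 reads $d_g(x)p=n_g(x)$.

Finally, $l:=e^{-p}ge^x$ fixes $o^+$. The maps induced by $l$ and $l^{-1}$ on $\mathfrak g/\mathfrak b\cong V^+$ are $d_{g^{-1}}(p)$ and $d_g(x)$. Those induced on $\mathfrak g_{-1}$ are $c_g(x)$ and $c_{g^{-1}}(p)$. ∎

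For $g=e^a$ with $a\in V^-$, one calls $B_+(x,a):=d_g(x)$ and $B_-(a,x):=c_g(x)$ the *Bergman operators*. The pair $(x,a)$ is *quasi-invertible* if both are bijective. By the lemma this means $e^a.x\in V^+$, and this point is the *quasi-inverse*
$$x^a:=e^a.x=B_+(x,a)^{-1}\bigl(x-\tfrac12[x,[x,a]]\bigr).\tag{2.1}$$
All pairs $(x,0)$ and $(0,a)$ are quasi-invertible.

**2.6. Polarized vector fields.** Each $Y\in\mathfrak g$ defines a quadratic vector field $p\mapsto\operatorname{pr}_1e^{-p}(Y)$ on $V^+$. Its polarization is
$$\Delta_{p,q}(Y):=Y_1-\tfrac12[p+q,Y_0]+\tfrac12[p,[q,Y_{-1}]]\qquad(p,q\in V^+).\tag{2.2}$$
This is symmetric in $p,q$ because $[p,q]=0$. Multiplying out gives
$$\Delta_{p,q}=\operatorname{pr}_1\circ\bigl(1+\tfrac12\operatorname{ad}(p-q)\bigr)\circ e^{-p}.\tag{2.3}$$

**Proposition 2.7.** (Difference formula) *Let $g,k\in G$ be such that $p:=g.o^+$ and $q:=k.o^+$ lie in $V^+$. Then*
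$$p-q=\Delta_{p,q}\bigl(k(E)-g(E)\bigr).\tag{2.4}$$
*In particular, for all $g\in G$ and $x,z\in V_{(g)}$,*
$$g.x-g.z=\Delta_{g.x,\,g.z}\bigl(g(x-z)\bigr).\tag{2.5}$$

**Proof.** The element $E$ lies in $\mathfrak b$ and acts as the identity on $\mathfrak g/\mathfrak b$. The automorphism $e^{-p}g$ preserves $\mathfrak b$, so $F:=e^{-p}g(E)$ has the same two properties. By (2.3),
$$\Delta_{p,q}(g(E))=\operatorname{pr}_1\bigl(F+\tfrac12[F,q-p]\bigr)=\tfrac12(q-p).$$
By symmetry, $\Delta_{p,q}(k(E))=\frac12(p-q)$. Subtracting gives (2.4). Applying (2.4) to $ge^x$ and $ge^z$ gives (2.5). ∎

**2.8. Multiplication maps.** If $l\in G$ fixes $o^-$, then $l.V^+=V^+$ and $l(\mathfrak g_1)=\mathfrak g_1$. Formula (2.5) then says that $l$ is affine:
$$l.x=l.0+l(x)\qquad(x\in V^+).\tag{2.6}$$
So the affine structure that $\varphi_g$ gives to $V_y$ depends only on $y=g.o^-$. For $r\in\mathbb K$ and $x,z\in V_y$, let $\mu_r(x,y,z):=(1-r)x+rz$, computed in $V_y$. By construction,
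$$g.\mu_r(x,y,z)=\mu_r(g.x,g.y,g.z)\qquad(g\in G).\tag{2.7}$$

## 3. From continuity to smoothness

**3.1. Words and regular maps.** From now on the Jordan pair is *topological*: $V^\pm$ are topological modules and both triple products are continuous. No topology on $\mathfrak g_0$ or $G$ is needed.

Let $U$ be open in a topological module. A *word on $U$* is a map
$$\gamma:U\to G,\qquad\gamma(u)=e^{a_1(u)}\cdots e^{a_m(u)},$$
where each $a_i$ is a smooth map from $U$ to $V^+$ or to $V^-$. Constant maps are words, and so are products and inverses of words.

We call $F:U\to\mathfrak g$ *regular* if $F_1$, $F_{-1}$ and the two maps $U\times V^\pm\to V^\pm$, $(u,v)\mapsto[F_0(u),v]$, are smooth. Examples are the constant map $E$ and the inclusions $V^\pm\to\mathfrak g$. If $F$ is regular, then $(p,q,u)\mapsto\Delta_{p,q}(F(u))$ is smooth by (2.2).

**Lemma 3.2.** *If $\gamma$ is a word and $F$ is regular, then $u\mapsto\gamma(u)(F(u))$ is regular. In particular, for $g\in G$ the restrictions $g|_{V^\pm}$ are regular, and $\operatorname{pr}_{\pm1}g|_{V^\pm}$ is continuous.*

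**Proof.** By duality and the formula for $e^a$, it suffices to show that $[a,F]$ is regular for smooth $a:U\to V^+$. Its components are $[a,F_0]$, $[a,F_{-1}]$ and $0$. The first is smooth because $F$ is regular. The second acts on $V^\pm$ through the triple products, hence smoothly. ∎

By Lemmas 2.5 and 3.2, for $x\in V_{(g)}$ the operators $d_g(x)$, $c_g(x)$ and their inverses are continuous. Their joint invertibility may therefore be read in the algebraic or in the topological sense.

**Proposition 3.3.** *Let $\gamma$ be a word on $U$ such that $f(u):=\gamma(u).o^+$ defines a continuous map $f:U\to V^+$. Then $f$ is smooth.*

**Proof.** By Lemma 3.2, $\Phi(p,q,u):=-\Delta_{p,q}(\gamma(u)(E))$ is smooth on $V^+\times V^+\times U$. With $p=f(u+th)$ and $q=f(u)$, Formula (2.4) reads $p-q=\Phi(p,q,u+th)-\Phi(p,q,u)$. Hence
$$f(u+th)-f(u)=t\,\Phi^{[1]}\bigl((f(u+th),f(u),u),\,(0,0,h),\,t\bigr).$$
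If $f$ is $C^n$, then the factor of $t$ is a $C^n$-map of $(u,h,t)$, so $f$ is $C^{n+1}$. Since $f$ is $C^0$, it is smooth. ∎

## 4. The manifold structure

**4.1. The continuity conditions.** The two hypotheses of [BN05, 5.1] are:

**(C1)** The quasi-invertible pairs form an open subset of $V^+\times V^-$. The elements $B_+(x,a)^{-1}v$ and $B_-(a,x)^{-1}b$ are jointly continuous in the quasi-invertible pair $(x,a)$ and in $(v,b)\in V^+\times V^-$.

**(C2)** For each $a\in V^-$, the set $U_a:=\{x\in V^+:(x,a)\text{ is quasi-invertible}\}$ is open, and $(x,v)\mapsto B_+(x,a)^{-1}v$ is continuous on $U_a\times V^+$. The dual statement also holds.

Both conditions are self-dual, and (C1) implies (C2). By (2.1), the quasi-inverse $x^a$ is continuous in $x$ under (C2), and in $(x,a)$ under (C1).

**Theorem 4.2.** (Bertram–Neeb) *Assume* (C2).

(i) *Each of $X^\pm$ has a unique structure of a smooth manifold modeled on $V^\pm$ for which the natural charts form an atlas.*

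(ii) *$G$ acts on $X^\pm$ by diffeomorphisms. For every $g\in G$, the set*
$$V_{(g)}=\{x\in V^+:d_g(x)\in\mathrm{GL}(V^+),\ c_g(x)\in\mathrm{GL}(V^-)\}$$
*is open. On it, $g.x=d_g(x)^{-1}n_g(x)$ is smooth, with differential $dg(x)=d_g(x)^{-1}$.*

*If* (C1) *holds, then moreover:*

(iii) *The actions $V^+\times X^\pm\to X^\pm$ and $V^-\times X^\pm\to X^\pm$, $(w,x)\mapsto e^w.x$, are smooth.*

(iv) *$M$ is open in $X^+\times X^-$.*

(v) *The set $\Omega:=\{(x,y,z):(x,y),(z,y)\in M\}$ is open in $X^+\times X^-\times X^+$, and the map $\mathbb K\times\Omega\to X^+$, $(r,x,y,z)\mapsto\mu_r(x,y,z)$, is smooth.*

**Proof.** *Step 1. Parts* (i) *and* (ii). Let $x\in V_{(g)}$. Then $(ge^x)^{-1}.o^-$ is transversal to $o^+$. By the dual of Lemma 2.3, it equals $e^{-a}.o^-$ for some $a\in V^-$. Thus $l:=ge^xe^{-a}$ fixes $o^-$, and (2.6) gives
$$g.(x+z)=l.z^a=l.0+l(z^a)\in V^+\qquad(z\in U_a).$$
Here $U_a$ is a neighborhood of $0$, and $l|_{V^+}$ is continuous by Lemma 3.2. So $V_{(g)}$ is open and $g$ is continuous on it. It is smooth by Proposition 3.3, applied to the word $x\mapsto ge^x$.

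By (2.5), its difference quotient is the continuous map $(x,v,t)\mapsto\Delta_{g.(x+tv),\,g.x}(g(v))$. At $t=0$, with $p=g.x$, this gives
$$dg(x)v=\operatorname{pr}_1e^{-p}g(v)=d_{g^{-1}}(p)v.$$
All formulas in (ii) now follow from Lemma 2.5.

Call $O\subset X^+$ open if $g^{-1}.O\cap V^+$ is open in $V^+$ for every $g\in G$. This topology is $G$-invariant, and it is the only one for which the natural charts can form an atlas. By what we have just proved, open subsets of $V^+$ are open in $X^+$. So the charts are homeomorphisms defined on open sets. Changes of charts, and chart expressions of elements of $G$, all have the form $g:V_{(g)}\to V^+$ and hence are smooth. The case of $X^-$ is dual.

From now on assume (C1).

*Step 2. $M$ and $\Omega$ are open, and each $\mu_r$ is continuous.* By $G$-invariance and (2.7), it suffices to work near points with $y=o^-$, whose other components then lie in $V^+$.

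For $x\in V^+$ and $b\in V^-$, we have $x\top b$ if and only if $e^{-b}.x\top o^-$, that is, if and only if $(x,-b)$ is quasi-invertible. This is an open condition, so $M$ and $\Omega$ are open. Near a point $(x_0,0,z_0)$, Equation (2.7) gives
$$\mu_r(x,b,z)=\bigl((1-r)\,x^{-b}+r\,z^{-b}\bigr)^{b}.\tag{4.1}$$
By (C1), the right-hand side is defined and continuous there.

*Step 3. The actions are continuous.* Fix $W\in\{V^+,V^-\}$. Let $S^\pm$ be the set of $z\in X^\pm$ such that the action $W\times X^\pm\to X^\pm$ is continuous at $(0,z)$. Since $e^{w_0+w}=e^{w_0}e^w$ and $e^{w_0}$ is a homeomorphism, it suffices to show that
$$g.V^+\subset S^+\quad\text{and}\quad g.V^-\subset S^-\tag{4.2}$$
for all $g\in G$. For $g=1$ this holds because the action is then given, for small $w$, by a translation or a quasi-inverse. By duality, it remains to pass from $g$ to $ge^a$ with $a\in V^-$.

We have $ge^a.V^-=g.V^-$. The other chart domain is $ge^a.V^+=V_y$, where $y:=ge^a.o^-\in g.V^-\subset S^-$. It contains the point $x:=g.o^+\in S^+$.

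Let $z_0\in V_y$. The map $t\mapsto\mu_t(x,y,z_0)$ is continuous and takes the value $x$ at $t=0$. Since $\mathbb K^\times$ is dense, there is a unit $t$ such that $\mu_t(x,y,z_0)$ lies in the open set $g.V^+\subset S^+$. For all $w\in W$ and $z\in V_y$, Equation (2.7) yields
$$e^w.z=\mu_{1/t}\bigl(e^w.x,\ e^w.y,\ e^w.\mu_t(x,y,z)\bigr).$$
Each of the three arguments is continuous at $(w,z)=(0,z_0)$, and $\mu_{1/t}$ is continuous by Step 2. Hence $z_0\in S^+$, which proves (4.2).

*Step 4. Parts* (iii) *and* (v). We claim:

$(*)$ *For every word $\gamma$ on $U$, the map $U\to X^+$, $u\mapsto\gamma(u).o^+$, is smooth.*

Indeed, this map is continuous by Step 3. Its expression in the chart $\varphi_g$ is therefore a continuous map on an open subset of $U$. That expression is given by the word $g^{-1}\gamma$, so Proposition 3.3 applies.

Part (iii) is $(*)$ for the words $(w,x)\mapsto e^wge^x$, together with the dual statement.

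For (v), use chart coordinates $x=g_1.\xi$, $y=g_2.b$, $z=g_3.\zeta$ on $\Omega$, and put $\beta:=g_2e^b$. Since $y=\beta.o^-$, the points
$$x':=\beta^{-1}g_1e^\xi.o^+,\qquad z':=\beta^{-1}g_3e^\zeta.o^+$$
lie in $V^+$. By $(*)$ they depend smoothly on $(\xi,b,\zeta)$. Thus
$$\mu_r(x,y,z)=\beta\,e^{(1-r)x'+rz'}.o^+$$
is given by a word in $(r,\xi,b,\zeta)$, and $(*)$ applies once more. ∎

## 5. Polarities and symmetric spaces

**5.1. Symmetric spaces.** Following [Lo69] and [BN05, 2.5], a *symmetric space* is a manifold $N$ with a smooth map $N\times N\to N$, $(x,z)\mapsto\sigma_x.z$, such that
$$\sigma_x.x=x,\qquad\sigma_x^2=\mathrm{id},\qquad\sigma_x\sigma_z\sigma_x=\sigma_{\sigma_x.z},\qquad T_x\sigma_x=-\mathrm{id}.$$
For $v\in T_oN$, let $\tilde v(z)$ be half the derivative of $x\mapsto\sigma_x\sigma_o.z$ at $o$ in direction $v$. The *Lie triple system* at $o$ is $[u,v,w]:=[[\tilde u,\tilde v],\tilde w](o)$, where vector fields have the bracket $[A,B]=dB\cdot A-dA\cdot B$.

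**5.2. Non-isotropic points.** Let $\theta$ be an involutive automorphism of $\mathfrak g$ that reverses the grading and is continuous on $V^\pm$. It defines the Jordan triple product $T(x,v,z):=[[x,\theta(v)],z]$ on $V^+$. It normalizes $G$ and exchanges $o^+$ and $o^-$, so it induces a *polarity* $X^+\to X^-$. Put
$$N:=\{x\in X^+:x\top\theta.x\}.$$

Let $s$ be the automorphism equal to $(-1)^i$ on $\mathfrak g_i$. It fixes $o^+$ and satisfies $se^vs=e^{-v}$, so it acts on $X^+$. For $x=\mathfrak f\in N$, Lemma 2.3 provides $g\in G$ with $(x,\theta.x)=g.(o^+,o^-)$. We set $\sigma_x:=gsg^{-1}$. Then
$$\sigma_x=-1\ \text{ on }\ \mathfrak f_1+\theta(\mathfrak f_1),\qquad\sigma_x=1\ \text{ on }\ \mathfrak f_0\cap\theta(\mathfrak f_0),\tag{5.1}$$
so $\sigma_x$ does not depend on $g$. It extends $\mu_{-1}(x,\theta.x,\cdot)$ to all of $X^+$.

**Theorem 5.3.** (Bertram–Neeb) *Assume* (C1).

(i) *$N$ is open in $X^+$, contains $o^+$, and is a symmetric space. Each $x\in N$ is an isolated fixed point of $\sigma_x$.*

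(ii) *Its Lie triple system at $o^+$ is $V^+$ with $[u,v,w]=T(u,v,w)-T(v,u,w)$.*

**Proof.** (i) Clearly $o^+\in N$. The polarity sends $k.\xi$ to $(\theta k\theta).\theta(\xi)$, so it is continuous. Hence $N$ is open by Theorem 4.2 (iv).

By (5.1), $\sigma_x$ commutes with $\theta$. It therefore preserves $N$, and (5.1) gives $\sigma_x\sigma_z\sigma_x=\sigma_{\sigma_x.z}$. Moreover, $\sigma_x^2=\mathrm{id}$, and $\sigma_x$ is $-\mathrm{id}$ in the chart $\varphi_g$. This proves everything except smoothness.

In charts, write $x=k.\xi$ and $z=l.\zeta$. The word $\beta:=\theta k\theta\,e^{\theta(\xi)}$ sends $o^-$ to $\theta.x$. So $x':=\beta^{-1}ke^\xi.o^+$ lies in $V^+$, and it is smooth in $\xi$ by $(*)$. The word $\gamma:=\beta e^{x'}$ sends $(o^+,o^-)$ to $(x,\theta.x)$. Therefore
$$\sigma_x.z=\gamma\,(s\gamma^{-1}le^\zeta s).o^+ .$$
Conjugation by $s$ preserves words, so this is smooth by $(*)$.

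(ii) Formula (2.5), for $g=e^b$ and the points $z$ and $0$, reads $z^b=z+\frac12[z^b,[z,b]]$. So the differential of the quasi-inverse at $(z,0)$ is $(h,b)\mapsto h+\frac12[z,[z,b]]$. Using (4.1) to differentiate $\sigma_{tv}\sigma_0.z=\mu_{-1}(tv,t\theta(v),-z)$ at $t=0$, we obtain
$$\tilde v(z)=v+\tfrac12[z,[z,\theta(v)]]=v-\tfrac12T(z,v,z).$$
It follows that $[\tilde u,\tilde v](z)$ equals $T(v,u,z)-T(u,v,z)$ plus terms that are cubic in $z$. Hence
$$[u,v,w]=-d[\tilde u,\tilde v](0)\,w=T(u,v,w)-T(v,u,w).\qquad ∎$$
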